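\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The approximation problem for real analytic functions]{Real Analytic Functions Have the Bounded Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a real analytic manifold $X$, let $A(X)$ be the space of real analytic functions on $X$. In 2000 P.~Doma\'nski and D.~Vogt proved that $A(\Omega)$ has no Schauder basis if $\Omega$ is a domain in $\R^d$. We show that $A(X)$ always has the bounded approximation property. For a domain, the approximating operators use only Taylor coefficients at one point, so Mittag-Leffler's summation is carried over from star-shaped domains to arbitrary ones. It follows that $A(X)$ has a Schauder frame. We also show that no such frame is unconditional if $X$ has a non-compact component, which strengthens the Doma\'nski--Vogt theorem.
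\end{abstract}

\maketitle

\section{Introduction}

By a well-known theorem of P.~Doma\'nski and D.~Vogt \cite{DV}, the space $A(\Omega)$ of real analytic functions on a domain $\Omega\subset\R^d$ has no Schauder basis. Being nuclear, it does have the approximation property. A third property lies between these two. A locally convex space $E$ has the {\it bounded approximation property (BAP)} if some equicontinuous net of finite rank operators on $E$ converges pointwise to the identity. Nuclearity does not imply $BAP$: this was Grothendieck's problem, solved by E.~Dubinsky \cite{Du}, with simpler examples due to Vogt \cite{V1,V2}. In turn, the nuclear spaces of B.~S.~Mityagin and N.~M.~Zobin \cite{MZ} have $BAP$ and no basis.

Thus the theorem of \cite{DV} leaves the following problem, to which we know no published answer:\\
{\it Does the space of real analytic functions have the bounded approximation property?}

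We prove that it does, on every real analytic manifold. For a domain $\Omega$ and a point $p\in\Omega$ we find polynomials $P_{n,\beta}$, independent of $f$, such that
\begin{equation}\label{T}
T_nf=\sum_{|\beta|\le \nu_n}\partial^\beta f(p)\,P_{n,\beta}\longrightarrow f
\quad\mbox{in } A(\Omega)\quad\mbox{for each } f\in A(\Omega).
\end{equation}
For star-shaped $\Omega$ this can be read off from the classical summation method of G.~Mittag-Leffler \cite{ML}. That argument needs a contraction of $\Omega$ to a point. Our construction puts no restriction on the topology of $\Omega$ or on its boundary.

We also determine how far one can go towards a basis. The identity of $A(X)$ is the sum of an absolutely convergent series of finite rank operators. It is also the sum of a series of rank one operators. But if $X$ has a non-compact component, a series of rank one operators with this sum cannot converge unconditionally. Since Schauder bases of barrelled nuclear spaces are absolute, the last statement contains the theorem of \cite{DV}.

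The plan is the following. Section 2 recalls the topology of $A(\Omega)$ and two classical methods of approximation. Section 3 collects auxiliary estimates. In Section 4 we construct operators of local interpolation with moving nodes. The main result is proved in Section 5 and applied to series expansions in Section 6. Section 7 deals with unconditional expansions.

We refer to \cite{Do} for spaces of real analytic functions and to \cite{Bo} for $BAP$. Functions are complex valued, manifolds are Hausdorff and second countable, and a domain is a connected open set. For $z\in\C^d$ we write $|z|=\max_i|z_i|$ and $z^2=\sum_i z_i^2$. All distances are taken in the norm $|\cdot|$, and $Q(c,r)=\{x\in\R^d:|x-c|\le r\}$. For a multi-index, $|\beta|$ is its length.

\section{Two methods of approximation}

For a compact set $K\subset\R^d$ and $\e>0$ let
$$K[\e]=\{z\in\C^d:\dist(z,K)<\e\}.$$
If $f$ is analytic near $K$, then $\|f\|_{K,\e}$ denotes the supremum of the modulus of the holomorphic function on $K[\e]$ that coincides with $f$ near $K$. We denote this function by $f$ as well, and put $\|f\|_{K,\e}=\infty$ if it does not exist. The norm is finite for small $\e$.

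The space $H(K)$ of germs along $K$ is the inductive limit of the Banach spaces $H^\infty(K[\e])$. Each bounded subset of $H(K)$ is contained and bounded in one of them. The space $A(\Omega)$ is the projective limit of the spaces $H(K)$, $K\subset\Omega$. In particular, $f_n\to f$ in $A(\Omega)$ if for each $K$ there is $\delta>0$ with $\|f_n-f\|_{K,\delta}\to0$. By A.~Martineau \cite{Ma}, $A(\Omega)$ is barrelled, so every pointwise bounded family of continuous operators on it is equicontinuous. The topology of $A(X)$ is defined in the same way by means of a complexification of $X$. Composition with an analytic map is a continuous operator.

Equicontinuity of $(T_n)$ has a geometric meaning. The values of {\it all} $T_nf$ on a given compact set $K$ must be controlled by the germ of $f$ along {\it one} compact set $L$. Let us look at two classical methods from this point of view.

The first is due to Mittag-Leffler \cite{ML}; see also \cite{Ha}, and \cite{Ki} for related methods. Suppose $\Omega$ is star-shaped with respect to $0$. If $z$ is close enough to $K$, then $s\mapsto f(sz)$ is holomorphic and bounded near $[0,1]$, uniformly in $z$. Its value at $s=1$ is recovered linearly from its derivatives at $s=0$, see Lemma \ref{runge} below. This gives \eqref{T}. Other analytic contractions can be used in place of $(s,z)\mapsto sz$, but only a contractible domain has one.

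The second goes back to Weierstrass and was used by H.~Whitney \cite{Wh} for arbitrary open sets: cut $f$ off outside a large compact set and convolve with a narrow Gaussian. Here the topology of $\Omega$ plays no role. However, the values on $K$ now depend on the values of $f$ on larger and larger sets, where $f$ can grow arbitrarily fast. The resulting operators are not equicontinuous.

We combine the two methods by means of local interpolation. Interpolating polynomials multiplied by cut-off functions were used to extend Whitney jets by W.~Paw{\l}ucki and W.~Ple\'sniak \cite{PP} and, in a local form, by A.~Goncharov and Z.~Ural \cite{GU}. Our cut-off functions are Gaussian. The new feature is that the points at which $f$ is sampled depend analytically on the point $z$ of evaluation. For a remote cube and $z\in K$ they all lie near $p$, and each of them, as a function of $z$, can be contracted to $p$.

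\section{Notations and auxiliary results}

The three lemmas of this section are classical. We prove them in the form needed later.

\begin{lemma}\label{runge}
Let $V\subset\C$ be an open neighborhood of $[0,1]$ and $\kappa>0$. There are numbers $a_0,\dots,a_\nu$ such that, for all $F\in H^\infty(V)$,
$$\Big|F(1)-\sum_{l=0}^{\nu}a_lF^{(l)}(0)\Big|\le\kappa\,\sup_V|F|.$$
\end{lemma}

\begin{proof}
Take a closed rectangle in $V$ with $[0,1]$ in its interior. By Runge's theorem, on its boundary $(\zeta-1)^{-1}$ is a uniform limit of functions $\sum_{l}l!\,a_l\,\zeta^{-l-1}+P(\zeta)$ with polynomials $P$. Multiply by $F(\zeta)/2\pi i$ and integrate over the boundary.
\end{proof}

Given a cube $Q=Q(c,2r)$ and $m\ge0$, let $Y_m\subset Q$ be the product grid formed by the zeros of the Chebyshev polynomial of degree $m+1$, transferred to the sides of $Q$. Let $\Lambda_mg=\sum_{\xi\in Y_m}g(\xi)\,\ell_\xi$ be the corresponding Lagrange polynomial, of degree at most $m$ in each variable. Note that $\sum_\xi\ell_\xi\equiv1$.

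\begin{lemma}\label{cheb}
{\rm (a)} $\sum_{\xi\in Y_m}|\ell_\xi(z)|\le(2+|z-c|/r)^{dm}$ for all $z\in\C^d$.

{\rm (b)} For each $\e>0$ there are $\delta\in(0,\e)$ and $\sigma,C>0$ such that
$\|g-\Lambda_mg\|_{Q,\delta}\le Ce^{-\sigma m}\|g\|_{Q,\e}$ for all $g$ and $m$.
\end{lemma}

\begin{proof}
We may suppose $Q=[-1,1]^d$. Let $\Pi(t)=2^m\prod_{k=0}^m(t-t_k)$ be the Chebyshev polynomial. Since $|\Pi'(t_k)|\ge m+1$, each of the $m+1$ fundamental polynomials in one variable is bounded by $(2+2|t|)^m/(m+1)$. This gives (a).

Let $E_\sigma$ be the ellipse $\{\cosh(\sigma+i\varphi):\varphi\in\R\}$. Take $\sigma$ so small that $E_{2\sigma}$ lies in the $\e$-neighborhood of $[-1,1]$. If all $z_k$ are inside $E_\sigma$, then Hermite's formula, applied in each variable, gives
$$\Lambda_mg(z)=\frac1{(2\pi i)^d}\int_{(E_{2\sigma})^d}g(\zeta)\prod_{k=1}^d\Big(1-\frac{\Pi(z_k)}{\Pi(\zeta_k)}\Big)\frac{d\zeta_k}{\zeta_k-z_k}.$$
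Here $|\Pi(z_k)|\le e^{\sigma(m+1)}$ and $|\Pi(\zeta_k)|\ge\sinh(2\sigma(m+1))$. Subtracting Cauchy's formula for $g(z)$, we get (b).
\end{proof}

For a Borel set $\Delta\subset\R^d$ and $n\in\N$ we consider the entire function
$$\chi_{\Delta,n}(z)=(n/\pi)^{d/2}\int_\Delta e^{-n(z-w)^2}dw .$$
It is additive in $\Delta$, and $\chi_{\R^d,n}\equiv1$.

\begin{lemma}\label{gauss}
If $z=x+iy$, then $|\chi_{\Delta,n}(z)|\le2^{d/2}\exp\big(ny^2-\tfrac n2\dist(x,\Delta)^2\big)$.
\end{lemma}

\begin{proof}
The modulus of the integrand is $\exp(ny^2-n(x-w)^2)$. For $w\in\Delta$ we have $(x-w)^2\ge\frac12\dist(x,\Delta)^2+\frac12(x-w)^2$. It remains to integrate over $\R^d$.
\end{proof}

\section{Local interpolation with moving nodes}

Fix a domain $\Omega\subset\R^d$, a point $p\in\Omega$ and $R>0$ with $Q(p,2R)\subset\Omega$. Put
$$\tau(c)=\min\{\dist(c,\R^d\setminus\Omega),\,(1+|c|)^{-1}\},\qquad c\in\Omega.$$
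This function is positive and 1-Lipschitz, and the sets $\{\tau\ge t\}$ are compact for $t>0$. For each $c\in\Omega$ we make three choices, in the following order.

First, take a polynomial map $\gamma_c:\C\to\C^d$ with real coefficients such that $\gamma_c(0)=p$, $\gamma_c(1)=c$ and $\gamma_c([0,1])\subset\Omega$. It exists because $\Omega$ is connected.

Second, take $A_c>0$ so large that
\begin{equation}\label{Ac}
|\gamma_c(t)-p|\le R\quad\mbox{for all } t\in\C \mbox{ with } |t|\le e^{-A_c\tau(c)}.
\end{equation}
Let $h_c(z)=e^{-A_c(z-c)^2}$ and $b_c(w)=w-\gamma_c(h_c(w))$. Then $b_c(c)=0$.

Third, take $r_c>0$ so small that $4r_c\le\tau(c)$ and
\begin{equation}\label{rc}
|b_c(w)|<\min\{R,\ \dist(\gamma_c([0,1]),\R^d\setminus\Omega)\}\quad\mbox{for } w\in Q(c,2r_c).
\end{equation}

Now define the entire map
$$\psi_c(s,z,w)=\gamma_c(s\,h_c(z))+s\,b_c(w),\qquad (s,z,w)\in\C\times\C^d\times\C^d.$$
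It satisfies two identities:
\begin{equation}\label{id}
\psi_c(0,z,w)=p,\qquad \psi_c(1,z,z)=z.
\end{equation}
Since $0<h_c\le1$ on $\R^d$, by \eqref{rc} it maps $[0,1]\times\R^d\times Q(c,2r_c)$ into a compact set $Z_c\subset\Omega$.

Cover each compact set $\{2^{-i-1}\le\tau\le2^{-i}\}$, $i\ge0$, by finitely many cubes $Q(c,r_c)$ with centers in this set. We obtain a sequence of centers $(c_j)_{j=1}^\infty$ with $\tau(c_j)\to0$, and from now on write the index $j$ in place of $c_j$. Let
$$Q_j=Q(c_j,2r_j),\qquad \Delta_j=Q(c_j,r_j)\setminus\bigcup_{i<j}Q(c_i,r_i).$$
The sets $\Delta_j$ form a partition of $\Omega$. As $\tau\le\frac32\tau(c_j)$ on $Q_j$, a compact subset of $\Omega$ meets only finitely many $Q_j$.

The point of the next lemma is that $L$ and $\delta$ do not depend on $j$.

\begin{lemma}\label{move}
For each compact $K\subset\Omega$ there are $\eta\in(0,1)$, $j_0\in\N$ and a compact set $L$ with $K\cup\{p\}\subset L\subset\Omega$ such that the following holds.

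{\rm (a)} If $z\in K[\eta]$, then $\operatorname{Re}z$ is at distance at least $\eta$ from $\R^d\setminus\Omega$ and from each $Q_j$ with $j>j_0$.

{\rm (b)} For each $\e>0$ there is $\delta\in(0,\min\{\eta,\e\})$ with
$$\psi_j(s,z,w)\in L[\e]\quad\mbox{for all } j\in\N,\ s\in[0,1],\ z\in K[\delta],\ w\in Q_j.$$
For $j\le j_0$ this is valid also for $w\in Q_j[\delta]$.
\end{lemma}

\begin{proof}
Take $\eta\in(0,1)$ such that $K'=\{x\in\R^d:\dist(x,K)\le3d\eta\}$ is contained in $\Omega$. Take $j_0$ with $Q_j\cap K'=\emptyset$ and $\tau(c_j)\le\eta^2$ for $j>j_0$. If $z=x+iy\in K[\eta]$, then $\dist(x,\R^d\setminus K')\ge2d\eta$, which gives (a). Put
$$L=K\cup Q(p,2R)\cup Z_1\cup\dots\cup Z_{j_0}.$$
For the finitely many $j\le j_0$, part (b) follows from the uniform continuity of $\psi_j$ on bounded sets.

Let $j>j_0$ and $s\in[0,1]$. For $z=x+iy\in K[\eta]$ we have
$$\operatorname{Re}\,(z-c_j)^2=(x-c_j)^2-y^2\ge4d^2\eta^2-d\eta^2\ge\tau(c_j).$$
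By \eqref{Ac}, the holomorphic map $z\mapsto\gamma_j(sh_j(z))-p$ is bounded by $R$ on $K[\eta]$. Together with \eqref{rc}, this gives $\psi_j(s,z_0,w)\in Q(p,2R)\subset L$ for $z_0\in K$ and $w\in Q_j$. By the Schwarz lemma,
$$|\psi_j(s,z,w)-\psi_j(s,z_0,w)|\le2R\,|z-z_0|/\eta\quad\mbox{if } |z-z_0|<\eta.$$
So any $\delta<\eta$ with $2R\delta/\eta<\e$ is suitable for all $j>j_0$.
\end{proof}

The degree of interpolation on $Q_j$ will be a small multiple of the parameter of the Gaussian. Fix $\theta_j>0$ with
$$d\,\theta_j\log\big(2+(t+1)/r_j\big)\le t^2/16\quad\mbox{for all } t\ge2r_j .$$
Given $n$, let $Y_{j,n}$ and $\ell_{j,n,\xi}$ be the nodes and the fundamental polynomials of Section 3 for the cube $Q_j$ and $m=\lfloor\theta_jn\rfloor$. Write $\chi_{j,n}=\chi_{\Delta_j,n}$. Suppose $z=x+iy$, $|y|\le1$ and $t=|x-c_j|\ge2r_j$. Then $\dist(x,\Delta_j)\ge t/2$, so Lemmas \ref{cheb}(a) and \ref{gauss} give
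\begin{equation}\label{far}
|\chi_{j,n}(z)|\sum_{\xi\in Y_{j,n}}|\ell_{j,n,\xi}(z)|\le2^{d/2}\exp(ny^2-nt^2/16).
\end{equation}

Consider the linear operators on $A(\Omega)$ given by
\begin{equation}\label{S}
S_nf(z)=\sum_{j=1}^n\chi_{j,n}(z)\sum_{\xi\in Y_{j,n}}\ell_{j,n,\xi}(z)\,f\big(\psi_j(1,z,\xi)\big).
\end{equation}

\begin{proposition}\label{Sn}
Let $K$, $L$ and $j_0$ be as in Lemma \ref{move}. For each $\e>0$ there are $\delta\in(0,\min\{1,\e\})$ and $a,C>0$ such that
\begin{equation}\label{half}
\psi_j([0,1]\times K[\delta]\times Q_j)\subset L[\e/2]\quad\mbox{for all } j
\end{equation}
and $\|S_nf-f\|_{K,\delta}\le Ce^{-an}\|f\|_{L,\e}$ for all $f\in A(\Omega)$ and $n\ge j_0$.
\end{proposition}

\begin{proof}
Let $\delta_1$ correspond to $\e/2$ in Lemma \ref{move}(b). Every $\delta\le\delta_1$ satisfies \eqref{half}. Suppose $\|f\|_{L,\e}\le1$. Then \eqref{S} gives the holomorphic extension of $S_nf$ to $K[\delta_1]$. Let $D_n=\R^d\setminus(\Delta_1\cup\dots\cup\Delta_n)$. For $z=x+iy\in K[\delta]$ we have $y^2\le d\delta^2$ and
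\begin{equation}\label{split}
S_nf(z)-f(z)=\sum_{j=1}^n\chi_{j,n}(z)\,\rho_j(z)-\chi_{D_n,n}(z)f(z),
\end{equation}
where
$$\rho_j(z)=\sum_{\xi\in Y_{j,n}}\ell_{j,n,\xi}(z)\,\big[f(\psi_j(1,z,\xi))-f(z)\big].$$

By Lemma \ref{move}(a), $\dist(x,D_n)\ge\eta$ for $n\ge j_0$. Hence the last term in \eqref{split} is at most $2^{d/2}\exp(nd\delta^2-n\eta^2/2)$ in modulus.

Suppose $x\notin Q_j$, which is always the case for $j>j_0$. Then
$$|x-c_j|\ge t_0:=\min\{\eta,2r_1,\dots,2r_{j_0}\}.$$
The expression in brackets is bounded by 2. By \eqref{far},
$$|\chi_{j,n}(z)\rho_j(z)|\le2^{1+d/2}\exp(nd\delta^2-nt_0^2/16).$$

Suppose now $x\in Q_j$, so $j\le j_0$. Keep $z$ fixed and let $g(w)=f(\psi_j(1,z,w))$. By Lemma \ref{move}(b), $\|g\|_{Q_j,\delta_1}\le1$, and $g(z)=f(z)$ by \eqref{id}. Therefore $\rho_j(z)=\Lambda_mg(z)-g(z)$ is the error of interpolation of $g$ on $Q_j$ with $m=\lfloor\theta_jn\rfloor$. Apply Lemma \ref{cheb}(b) to the cubes $Q_1,\dots,Q_{j_0}$, with $\delta_1$ in place of $\e$. We get $\delta_2\in(0,\delta_1)$ and $a_1,C_1>0$, independent of $f,z,j,n$, such that $|\rho_j(z)|\le C_1e^{-a_1n}$ whenever $\delta\le\delta_2$. By Lemma \ref{gauss},
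$$|\chi_{j,n}(z)\rho_j(z)|\le2^{d/2}C_1\exp(nd\delta^2-a_1n).$$

The number $a=\frac13\min\{a_1,t_0^2/16\}$ does not depend on $\delta$. Choose $\delta\le\delta_2$ with $d\delta^2\le a$. Then each of the $n+1$ terms in \eqref{split} is bounded by a fixed multiple of $e^{-2an}$, and the estimate follows.
\end{proof}

\section{Bounded approximation property}

The operators $S_n$ are not of finite rank. But each of them is a finite combination of compositions with the maps $\psi_j(1,\cdot,\xi)$, and by \eqref{id} these maps can be contracted to $p$. This leads to the main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a domain and $p\in\Omega$. There are operators
$$T_nf=\sum_{|\beta|\le\nu_n}\partial^\beta f(p)\,P_{n,\beta},\qquad n\in\N,$$
where $P_{n,\beta}$ are polynomials, with the following property. For each compact $K\subset\Omega$ there is a compact $L\subset\Omega$ such that for each $\e>0$ one can find $\delta,a,C>0$ with
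\begin{equation}\label{est}
\|T_nf-f\|_{K,\delta}\le Ce^{-an}\|f\|_{L,\e},\qquad f\in A(\Omega),\ n\in\N.
\end{equation}
In particular, $T_nf\to f$ in $A(\Omega)$ for each $f$, and $A(\Omega)$ has $BAP$.
\end{theorem}

\begin{proof}
Let $K_1\subset K_2\subset\cdots$ be compact subsets of $\Omega$ whose interiors cover $\Omega$. Let $L_i$ correspond to $K_i$ in Lemma \ref{move}, and let $\delta_{i,k}$ be given by Proposition \ref{Sn} for $K=K_i$ and $\e=1/k$. It is enough to prove \eqref{est} for these $K$ and $\e$.

Fix $n$. The maps $\psi_j$ are uniformly continuous on bounded sets. So, by \eqref{half}, there is an open neighborhood $V$ of $[0,1]$ in $\C$ with
\begin{equation}\label{V}
\psi_j(V\times K_i[\delta_{i,k}]\times Q_j)\subset L_i[1/k]\quad\mbox{for all } i,j,k\le n.
\end{equation}
Choose $\kappa>0$ so small that
$$\kappa\sum_{j=1}^n\sum_{\xi\in Y_{j,n}}|\chi_{j,n}\,\ell_{j,n,\xi}|\le2^{-n}\quad\mbox{on } K_n[1].$$
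Take $a_0,\dots,a_{\nu_n}$ from Lemma \ref{runge} for these $V$ and $\kappa$, and put
$$T_n'f(z)=\sum_{j=1}^n\chi_{j,n}(z)\sum_{\xi\in Y_{j,n}}\ell_{j,n,\xi}(z)\sum_{l=0}^{\nu_n}a_l\,\frac{\partial^l}{\partial s^l}f\big(\psi_j(s,z,\xi)\big)\Big|_{s=0}.$$
Since $\psi_j(0,z,\xi)=p$, the chain rule shows that
$$T_n'f=\sum_{|\beta|\le\nu_n}\partial^\beta f(p)\,g_{n,\beta},$$
where $g_{n,\beta}$ are entire functions independent of $f$.

Let $i,k\le n$, $\|f\|_{L_i,1/k}\le1$ and $z\in K_i[\delta_{i,k}]$. By \eqref{V}, each function $F(s)=f(\psi_j(s,z,\xi))$ with $j\le n$ is holomorphic on $V$ and bounded by 1. Lemma \ref{runge} and the choice of $\kappa$ give
$$|T_n'f(z)-S_nf(z)|\le2^{-n}.$$

Now take polynomials $P_{n,\beta}$ with
$$\sum_{|\beta|\le\nu_n}\beta!\,n^{|\beta|}\sup_{K_n[1]}|g_{n,\beta}-P_{n,\beta}|\le2^{-n},$$
and define $T_n$ by means of them. As $p\in L_i$, Cauchy's inequality gives $|\partial^\beta f(p)|\le\beta!\,k^{|\beta|}$. Hence $|T_nf(z)-T_n'f(z)|\le2^{-n}$. We have shown that
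$$\|T_nf-S_nf\|_{K_i,\delta_{i,k}}\le2^{1-n}\|f\|_{L_i,1/k}\quad\mbox{for } n\ge\max\{i,k\}.$$
Together with Proposition \ref{Sn}, this proves \eqref{est} for all but finitely many $n$. The remaining $n$ are covered by increasing $C$, in view of Cauchy's inequality and the inclusion $K_i[\delta_{i,k}]\subset L_i[1/k]$.

Given $f\in A(\Omega)$ and $K$, choose $\e$ with $\|f\|_{L,\e}<\infty$. Then \eqref{est} gives $T_nf\to f$ in $H(K)$. The operators $T_n$ are continuous and of finite rank. They are equicontinuous because $A(\Omega)$ is barrelled.
\end{proof}

\begin{theorem}\label{man}
For every real analytic manifold $X$, the identity of $A(X)$ is the pointwise limit of an equicontinuous sequence of finite rank operators. Thus $A(X)$ has $BAP$.
\end{theorem}

\begin{proof}
Suppose $X$ is connected. By H.~Grauert \cite{Gr}, we may regard $X$ as a closed analytic submanifold of some $\R^d$. It has a connected tubular neighborhood $\Omega$ with an analytic retraction $\pi:\Omega\to X$. The operators $f\mapsto T_n(f\circ\pi)|_X$ have the required properties.

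In general, $A(X)$ is the product of the spaces $A(X_i)$ over the at most countably many components of $X$. Let the $n$-th operator act as above on the first $n$ factors and as zero on the others.
\end{proof}

{\bf Remark.} The same is true for the space of analytic sections of an analytic vector bundle $E$ over $X$. Indeed, sections are the fibrewise linear functions on the total space of $E^*$. The fibre derivative along the zero section is a continuous projection onto them.

\section{Series expansions}

A {\it Schauder frame}, or atomic decomposition, of a locally convex space $E$ consists of sequences $(e_k)\subset E$ and $(\lambda_k)\subset E'$ such that
\begin{equation}\label{frame}
f=\sum_{k=1}^\infty\lambda_k(f)\,e_k\quad\mbox{for each } f\in E,
\end{equation}
see \cite{BFGR}. Uniqueness of the coefficients is not required. Parts (b) and (c) below are obtained by the argument of A.~Pe{\l}czy\'nski \cite{Pe}.

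\begin{corollary}\label{series}
Let $X$ be a real analytic manifold.

{\rm (a)} There are continuous finite rank operators $B_n$ such that $f=\sum_nB_nf$ for each $f\in A(X)$, the series being absolutely convergent.

{\rm (b)} The space $A(X)$ has a Schauder frame. If $X$ is a domain in $\R^d$ and $p\in X$, one can take polynomials $e_k$ and functionals $\lambda_k(f)=\partial^{\beta_k}f(p)$.

{\rm (c)} The space $A(X)$ is isomorphic to a complemented subspace of a locally convex space with an equicontinuous basis.
\end{corollary}

\begin{proof}
Statements (a) and (b) pass to complemented subspaces and to countable products. For a product we interlace the series, keeping the order in each of them. So, as in Theorem \ref{man}, it suffices to prove (a) and (b) for a domain.

Put $T_0=0$ and $B_n=T_n-T_{n-1}$. Then (a) follows from \eqref{est}.

Write $B_nf=\sum_\beta\partial^\beta f(p)B_{n,\beta}$ and choose a positive integer
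$$N_n\ge n\sum_\beta\beta!\,n^{|\beta|}\sup_{K_n[1]}|B_{n,\beta}|.$$
Let the $n$-th block of a new series consist of the terms $N_n^{-1}\partial^\beta f(p)B_{n,\beta}$, listed in some order, with the whole list repeated $N_n$ times. A partial sum ending in this block is a convex combination of $T_{n-1}f$ and $T_nf$, plus a part of one list. By Cauchy's inequality, the latter is bounded on $K_n[1]$ by $n^{-1}\|f\|_{\{p\},1/n}$, which tends to zero. This proves (b).

For (c), omit the terms with $e_k=0$. Let $Z$ be the space of sequences $(t_k)$ for which $\sum t_ke_k$ converges. We give it the seminorms $\sup_Nq(\sum_{k\le N}t_ke_k)$, where $q$ runs over the continuous seminorms of $A(X)$. The unit vectors form an equicontinuous basis of $Z$. The map $f\mapsto(\lambda_k(f))$ into $Z$ is continuous, since the partial sum operators of \eqref{frame} are equicontinuous. Summation is its continuous left inverse.
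\end{proof}

\section{Unconditional expansions}

Let us show that (a) and (b) of Corollary \ref{series} cannot be achieved by one series. Like the linear topological invariants used in \cite{DV}, the proof rests on estimates of the two-constants type. We apply them simultaneously to $e_k$ and to the Cauchy transform of $\lambda_k$.

\begin{theorem}\label{unc}
If $X$ has a non-compact component, then $A(X)$ has no Schauder frame for which the series \eqref{frame} converges unconditionally for each $f$.
\end{theorem}

\begin{proof}
The existence of such a frame passes to complemented subspaces. We first check that $A(\R)$ is isomorphic to a complemented subspace of $A(X)$. A connected non-compact manifold admits a smooth closed embedding of $\R$. Closed embeddings form an open set in the strong $C^1$ topology, and analytic maps are dense in it \cite[Chapter 2]{Hi}. So there is an analytic closed embedding $\gamma:\R\to X$. An analytic function on a closed analytic submanifold extends to the whole manifold \cite{Ca,Gr}. Hence there is an analytic $v:X\to\R$ with $v(\gamma(t))=t$, and $g\mapsto g\circ\gamma$ is a left inverse to $f\mapsto f\circ v$.

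Thus we may suppose that \eqref{frame} converges unconditionally in $A(\R)$, with all $e_k\ne0$. Let $\mathcal R$ be the set of operators
$$f\mapsto\sum_{k\le N}\alpha_k\lambda_k(f)e_k,\qquad N\in\N,\ |\alpha_k|\le1.$$
For each $f$ the set $\mathcal Rf$ is weakly bounded, hence bounded. So $\mathcal R$ is equicontinuous. In particular, there are $l\ge1$ and a continuous seminorm $q$ on $H([-l,l])$ with
\begin{equation}\label{q}
\sum_k|\lambda_k(f)\,e_k(x)|\le q(f)\quad\mbox{for } x\in[0,1],\ f\in A(\R).
\end{equation}
No $e_k$ vanishes identically on $[0,1]$. By \eqref{q} and the Hahn--Banach theorem, each $\lambda_k$ extends continuously to $H([-l,l])$. Let $f_w(x)=(w-x)^{-1}$. Then $u_k(w)=\lambda_k(f_w)$ is holomorphic in the domain $\C\setminus[-l,l]$. We omit the indices with $u_k\equiv0$ and put
$$\Phi(z,w)=\sum_k|e_k(z)\,u_k(w)|.$$
For real $x$ and non-real $w$, the expansion of $f_w$ gives
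\begin{equation}\label{low}
\Phi(x,w)\ge|w-x|^{-1}.
\end{equation}

Let $x_0=l+3$, $\Gamma=\{|\zeta-x_0|=2\}$ and $\Gamma_\e=\{\zeta\in\Gamma:|\operatorname{Im}\zeta|\ge\e\}$ for $0<\e\le1$. We claim that $\Phi$ is bounded on each of the sets
\begin{equation}\label{sets}
[0,1]\times\Gamma,\qquad \overline G\times\Gamma_1,\qquad\{x_0\}\times\Gamma_\e,
\end{equation}
where $G$ is some open rectangle containing $[0,x_0]$.

For the first set this follows from \eqref{q}, since $\{f_\zeta:\zeta\in\Gamma\}$ is bounded in $H([-l,l])$. The two real points of $\Gamma$ are included by continuity of finite sums. Next, $\{Uf_\zeta:U\in\mathcal R,\ \zeta\in\Gamma_\e\}$ is bounded in $A(\R)$. Hence it is bounded in $H^\infty$ of some complex neighborhood of $[0,x_0]$, depending on $\e$. No $u_k$ vanishes identically on $\Gamma_\e$, so all $e_k$ extend to this neighborhood. A suitable choice of the $\alpha_k$ gives the bound on the third set and, for $\e=1$, on the second one.

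Let $\omega$ be the harmonic measure of $G\setminus[0,1]$ at $x_0$. Write $\omega=\omega_0+\omega_1$, where $\omega_0$ is carried by $[0,1]$ and $\omega_1$ by $\partial G$. The mass $\theta$ of $\omega_0$ is positive.

For $|w-x_0|\le1$, let $\mu$ be the harmonic measure at $w$ of the disc bounded by $\Gamma$. Its density with respect to normalized arc length lies between $1/3$ and $3$. So we can fix $\e\in(0,1)$, independent of $w$, such that
$$t:=\theta^{-1}\mu(\Gamma\setminus\Gamma_\e)\le\mu(\Gamma_1).$$
Let $\mu_0$ be the restriction of $\mu$ to $\Gamma\setminus\Gamma_\e$, which has mass $t\theta$. Let $\mu_1$ be the restriction of $\mu$ to $\Gamma_1$, divided by $\mu(\Gamma_1)$. Consider
$$\sigma=\theta^{-1}\omega_0\otimes\mu_0+t\,\omega_1\otimes\mu_1+\delta_{x_0}\otimes\big(\mu-\mu_0-t(1-\theta)\mu_1\big).$$
By the choice of $\e$, this is a probability measure. Its three parts are carried by the three sets \eqref{sets}. Its marginals are $t\omega+(1-t)\delta_{x_0}$ and $\mu$. Since $\log|e_k|$ and $\log|u_k|$ are subharmonic, we obtain, with Jensen's inequality,
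$$\log|e_k(x_0)u_k(w)|\le\int\log|e_k(z)u_k(\zeta)|\,d\sigma\le\log\int|e_k(z)u_k(\zeta)|\,d\sigma .$$
Exponentiating and summing over $k$, we get $\Phi(x_0,w)\le\int\Phi\,d\sigma\le C$, where $C$ does not depend on $w$. This contradicts \eqref{low} as $w\to x_0$.
\end{proof}

By the Dynin--Mityagin theorem \cite[10.2]{Pi}, every equicontinuous basis of a nuclear space is absolute. This gives the following.

\begin{corollary}
If $X$ has a non-compact component, then $A(X)$ is not isomorphic to a complemented subspace of a space with an unconditional Schauder basis, nor of a nuclear space with an equicontinuous basis. In particular, $A(X)$ has no Schauder basis.
\end{corollary}

The hypothesis on $X$ cannot be dropped. For compact $X$, the eigenfunctions of the Laplacian of an analytic metric form a basis of $A(X)$, see \cite{Se}.

The operators $T_n$ are not constructed as projections, and our results do not decide whether $A(\Omega)$ has a finite dimensional decomposition.

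\end{document}
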